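# A Short Completeness Proof for Propositional Logics of Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Yang and Väänänen that their deduction systems for propositional dependence logic and two of its variants are sound and strongly complete. For propositional dependence logic the proof uses no normal forms, no realizations and no compactness theorem. Formulas whose dependence atoms are all constancy atoms are treated by one induction inside a maximal set. The completeness so obtained then supplies the derivations needed for the other dependence atoms.

## 1. Introduction

A single valuation cannot show that one truth value depends on another, but a set of valuations can. Team semantics, due to Hodges [8] and developed into dependence logic by Väänänen [12], therefore evaluates formulas on such sets. Yang and Väänänen [15] axiomatized the resulting propositional logics. This paper gives a simpler proof of their completeness theorem, for the same deduction systems and for arbitrary sets of premises. We begin with the definitions.

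**Definition 1.1.** A *valuation* maps the propositional variables to $\{0,1\}$, and a *team* is a set of valuations. Truth on a team $X$ is defined as follows:

- $X\models p$ iff $s(p)=1$ for all $s\in X$, and $X\models\neg p$ iff $s(p)=0$ for all $s\in X$;
- $X\models\bot$ iff $X=\emptyset$;
- $X\models{=}(p_1,\dots,p_k,q)$ iff any two members of $X$ that agree on $p_1,\dots,p_k$ agree on $q$;
- $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
- $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$;
- $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$;
- $X\models\phi\to\psi$ iff every subteam of $X$ that satisfies $\phi$ satisfies $\psi$.

We write $\Gamma\models\phi$ if every team satisfying all of $\Gamma$ satisfies $\phi$, and $\phi\equiv\psi$ if $\phi$ and $\psi$ hold on the same teams.

The three logics have the following languages. In $\mathbf{PID}$, $\neg\phi$ abbreviates $\phi\to\bot$.

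| Logic | Atoms | Connectives |
|---|---|---|
| Propositional dependence logic, $\mathbf{PD}$ | $p,\ \neg p,\ \bot,\ {=}(p_1,\dots,p_k,q)$ | $\wedge,\ \otimes$ |
| Its variant with intuitionistic disjunction, $\mathbf{PD}^\vee$ | $p,\ \neg p,\ \bot$ | $\wedge,\ \otimes,\ \vee$ |
| Propositional intuitionistic dependence logic, $\mathbf{PID}$ | $p,\ \bot,\ {=}(p_1,\dots,p_k,q)$ | $\wedge,\ \vee,\ \to$ |

The formula ${=}(p_1,\dots,p_k,q)$ is a *dependence atom*, and a *constancy atom* if $k=0$. We have
$$
{=}(p)\equiv p\vee\neg p,\qquad {=}(p_1,\dots,p_k,q)\equiv\big({=}(p_1)\wedge\dots\wedge{=}(p_k)\big)\to{=}(q), \tag{1}
$$
where the second equivalence is checked from right to left on subteams with two elements.

A formula is *classical* if it is built from $p$, $\neg p$ and $\bot$ by $\wedge$ and $\otimes$. On a singleton $\{s\}$ every connective follows its usual truth table, with both $\otimes$ and $\vee$ read as "or", and we write $s\models\phi$ for $\{s\}\models\phi$. Three further facts are immediate by induction on formulas.

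- **Empty team property.** $\emptyset\models\phi$.
- **Downward closure.** If $X\models\phi$ and $Y\subseteq X$, then $Y\models\phi$.
- **Flatness.** For classical $\alpha$, $X\models\alpha$ iff $s\models\alpha$ for all $s\in X$.

The main case of the completeness theorem is $\mathbf{PD}$. The proof in [15, Section 4.3] views a formula as the $\vee$-disjunction of its *realizations*, which arise by choosing a Boolean function for each occurrence of a dependence atom. Since $\mathbf{PD}$ lacks $\vee$, a series of lemmas is needed to simulate the introduction and elimination of this disjunction. The realizations are then compared in disjunctive normal form. Infinite sets of premises are handled by compactness, which is transferred from inquisitive logic by an expressive completeness theorem.

We never form this disjunction. If a set is maximal among those not deriving a given formula, then membership in it splits at each constancy atom exactly as truth on a team does. An induction on the number of atoms therefore gives strong completeness for formulas with constancy atoms only (Lemma 3.3). This partial result is then used to show that every dependence atom is provably equivalent to such a formula (Lemma 3.5). Maximal sets also settle the other two logics, and we obtain all of [15, Theorem 1.8].

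**Theorem 1.2.** *For each of $\mathbf{PD}$, $\mathbf{PD}^\vee$ and $\mathbf{PID}$, with the deduction system of* [15] *recalled in Section 3, and for every set $\Gamma\cup\{\theta\}$ of formulas of that logic,*
$$\Gamma\vdash\theta\iff\Gamma\models\theta .$$

## 2. Maximal sets and classical formulas

As usual, $\Gamma\vdash\phi$ means that $\phi$ has a finite derivation whose open hypotheses lie in $\Gamma$. Derivations can be composed, and we do so without comment. We write natural deduction rules as conditions on $\vdash$, so a rule is sound if its condition holds for $\models$. The letters $p,q,p_i$ always stand for variables.

**Definition 2.1** (Basic rules)**.** The systems of $\mathbf{PD}$ and $\mathbf{PD}^\vee$ share the usual rules $\wedge\mathsf I$ and $\wedge\mathsf E$ and the following ones.

| Name | Rule |
|---|---|
| $\mathsf{EM}_0$ | $\vdash p\otimes\neg p$ |
| $\bot\mathsf I$ | $p\wedge\neg p\vdash\bot$ |
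| $\bot\mathsf E$ | $\phi\otimes\bot\vdash\phi$ |
| $\otimes\mathsf I$ | $\phi\vdash\phi\otimes\psi$ |
| $\mathsf{Com}\otimes$ | $\phi\otimes\psi\vdash\psi\otimes\phi$ |
| $\mathsf{Ass}\otimes$ | $\phi\otimes(\psi\otimes\chi)\vdash(\phi\otimes\psi)\otimes\chi$ |
| $\otimes\mathsf{Sub}$ | if $\Gamma,\psi\vdash\chi$, then $\Gamma,\phi\otimes\psi\vdash\phi\otimes\chi$ |
| $\otimes\mathsf E^-$ | if $\alpha$ is classical, $\Gamma,\phi\vdash\alpha$ and $\Gamma,\psi\vdash\alpha$, then $\Gamma,\phi\otimes\psi\vdash\alpha$ |

These rules are sound. For $\otimes\mathsf I$ use the empty team property. For the last two rules, note that if $Y\cup Z$ satisfies $\Gamma$, then so do $Y$ and $Z$. In $\otimes\mathsf E^-$, flatness then carries $\alpha$ from $Y$ and $Z$ to $Y\cup Z$. The other rules are immediate.

A *context* is a formula with one hole, generated by
$$C::=[\;]\mid \eta\wedge C\mid C\wedge\eta\mid \eta\otimes C\mid C\otimes\eta,$$
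where $\eta$ is any formula. We write $C[\psi]$ for the result of filling the hole with $\psi$. A splitting $X=Y\cup Z$ witnesses $\eta\otimes(\psi\vee\chi)$ iff it witnesses $\eta\otimes\psi$ or $\eta\otimes\chi$. So $\otimes$, like $\wedge$, distributes over $\vee$, and by induction on $C$,
$$C[\psi\vee\chi]\equiv C[\psi]\vee C[\chi]. \tag{2}$$

**Lemma 2.2.** *In $\mathbf{PD}$ and $\mathbf{PD}^\vee$, if $\Gamma,\psi\vdash\chi$, then $\Gamma,C[\psi]\vdash C[\chi]$.*

*Proof.* By induction on $C$, using $\wedge\mathsf E$ and $\wedge\mathsf I$ for $\wedge$, and $\otimes\mathsf{Sub}$ and $\mathsf{Com}\otimes$ for $\otimes$. ∎

Call a set $\Delta$ of formulas *$\theta$-maximal* if $\Delta\nvdash\theta$, but $\Delta,\psi\vdash\theta$ for every $\psi\notin\Delta$. Lindenbaum's lemma holds in the following form for every system in this paper.

**Lemma 2.3.** *If $\Gamma\nvdash\theta$, then $\Gamma$ has a $\theta$-maximal extension. Every $\theta$-maximal set is closed under $\vdash$.*

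*Proof.* Derivations are finite, so Zorn's lemma applies to the extensions of $\Gamma$ that do not derive $\theta$. If a $\theta$-maximal set $\Delta$ derived some $\psi\notin\Delta$, then $\Delta,\psi\vdash\theta$ would give $\Delta\vdash\theta$. ∎

Let $X_\Delta$ be the team of all valuations that satisfy every classical formula in $\Delta$. The next lemma is the textbook completeness argument for classical logic, carried out with the basic rules.

**Lemma 2.4.** *In $\mathbf{PD}$ and $\mathbf{PD}^\vee$, if $\Delta$ is closed under $\vdash$ and $\alpha$ is classical, then $\alpha\in\Delta$ iff $X_\Delta\models\alpha$.*

*Proof.* If $\alpha\in\Delta$, then $X_\Delta\models\alpha$ by flatness. If $\alpha\notin\Delta$, extend $\Delta$ to an $\alpha$-maximal set $\Sigma$. Then:

- $\bot\notin\Sigma$, because $\bot\vdash\bot\otimes\alpha\vdash\alpha\otimes\bot\vdash\alpha$.
- $\phi\wedge\psi\in\Sigma$ iff $\phi\in\Sigma$ and $\psi\in\Sigma$.
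- $\phi\otimes\psi\in\Sigma$ iff $\phi\in\Sigma$ or $\psi\in\Sigma$. From right to left use $\otimes\mathsf I$ and $\mathsf{Com}\otimes$. If $\phi,\psi\notin\Sigma$, then $\Sigma,\phi\otimes\psi\vdash\alpha$ by maximality and $\otimes\mathsf E^-$, so $\phi\otimes\psi\notin\Sigma$.
- Consequently $\Sigma$ contains exactly one of $p$ and $\neg p$, by $\mathsf{EM}_0$ and $\bot\mathsf I$.

Put $s(p)=1$ iff $p\in\Sigma$. By induction, a classical formula is true under $s$ iff it belongs to $\Sigma$. Hence $s\in X_\Delta$ and $s\not\models\alpha$, so $X_\Delta\not\models\alpha$. ∎

## 3. Axiomatizations

We first relate the argument to earlier work. Yang [14] carried the normal form method of [15] over to modal logics. Sano and Virtema [11] gave a short completeness proof for different, Hilbert style systems of $\mathbf{PD}$ and $\mathbf{PD}^\vee$. It also uses a normal form, and it covers validity only. Lück [9] treats languages with Boolean negation by reducing formulas to Boolean combinations of classical ones.

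Canonical models are familiar in inquisitive logic [3, 4]. There, compactness can also be avoided by choosing a disjunct of the normal form of each premise while preserving non-derivability [5]; see [6] for a normal form treatment that includes $\otimes$. All of these inquisitive languages contain $\vee$. The closest precedent for our induction is in Anttila, Iemhoff and Yang [1], whose invertible deep rules remove occurrences of $\vee$ from a finite sequent one at a time. What we add is to run such an induction inside a maximal set, and to use its outcome to deal with general dependence atoms.

### 3.1. PD

**Definition 3.1.** The system of $\mathbf{PD}$ consists of the basic rules and the following ones, where $k\ge1$.

| Name | Rule |
|---|---|
| $\mathsf{DepI}_0$ | $p\vdash{=}(p)$ and $\neg p\vdash{=}(p)$ |
| $\mathsf{DepI}_k$ | if $\Gamma,{=}(p_1),\dots,{=}(p_k)\vdash{=}(q)$, then $\Gamma\vdash{=}(p_1,\dots,p_k,q)$ |
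| $\mathsf{DepE}_k$ | ${=}(p_1,\dots,p_k,q),\ {=}(p_1),\dots,{=}(p_k)\vdash{=}(q)$ |
| $\mathsf{SE}$ | if $\Gamma,C[p]\vdash\theta$ and $\Gamma,C[\neg p]\vdash\theta$, then $\Gamma,C[{=}(p)]\vdash\theta$ |

The rule $\mathsf{DepE}_0$ of [15] is the case $C=[\;]$ of $\mathsf{SE}$.

**Theorem 3.2** (Soundness)**.** *In $\mathbf{PD}$, $\Gamma\vdash\theta$ implies $\Gamma\models\theta$.*

*Proof.* The first three rules are sound by (1); for $\mathsf{DepI}_k$ recall that $\Gamma$ passes to subteams. By (1) and (2),
$$X\models C[{=}(p)]\iff X\models C[p]\ \text{ or }\ X\models C[\neg p], \tag{3}$$
so $\mathsf{SE}$ is sound. ∎

We turn to completeness. Call a formula of $\mathbf{PD}$ *simple* if all its dependence atoms are constancy atoms.

**Lemma 3.3.** *If $\Delta$ is $\theta$-maximal and $\phi$ is simple, then $\phi\in\Delta$ iff $X_\Delta\models\phi$.*

*Proof.* We use induction on the number of occurrences of constancy atoms in $\phi$. If there are none, apply Lemma 2.4. Otherwise $\phi=C[{=}(p)]$ for some $C$ and $p$, and
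$$
\begin{aligned}
\phi\in\Delta&\iff C[p]\in\Delta\ \text{ or }\ C[\neg p]\in\Delta\\
&\iff X_\Delta\models C[p]\ \text{ or }\ X_\Delta\models C[\neg p]&&\text{(induction hypothesis)}\\
&\iff X_\Delta\models\phi&&\text{(by (3))}.
\end{aligned}
$$
It remains to justify the first line. Each of $C[p]$ and $C[\neg p]$ derives $\phi$, by $\mathsf{DepI}_0$ and Lemma 2.2. If neither belongs to $\Delta$, then $\Delta,\phi\vdash\theta$ by maximality and $\mathsf{SE}$, so $\phi\notin\Delta$. ∎

**Corollary 3.4.** *If $\Gamma\cup\{\theta\}$ consists of simple formulas and $\Gamma\models\theta$, then $\Gamma\vdash\theta$.*

*Proof.* If $\Gamma\nvdash\theta$, take a $\theta$-maximal $\Delta\supseteq\Gamma$. By Lemma 3.3, $X_\Delta$ satisfies $\Gamma$ but not $\theta$. ∎

Now let $\delta$ be the atom ${=}(p_1,\dots,p_k,q)$, where $k\ge1$. Write $p^1$ for $p$ and $p^0$ for $\neg p$. Following Väänänen [13], we associate with $\delta$ the simple formula
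$$\delta^*:=\bigotimes_{t\in\{0,1\}^k}\big(\lambda_t\wedge{=}(q)\big),\qquad\text{where }\lambda_t:=p_1^{t_1}\wedge\dots\wedge p_k^{t_k}.$$
Any fixed order and bracketing will do, and the variables need not be distinct. The direction $\delta\vdash\delta^*$ of the next lemma is proved essentially as in [15].

**Lemma 3.5.** $\delta\dashv\vdash\delta^*$.

*Proof.* A team satisfying $\delta^*$ is a union of teams $X_t\models\lambda_t\wedge{=}(q)$. If $p_1,\dots,p_k$ are constant on it, then at most one $X_t$ is nonempty. Thus
$$\delta^*,\ {=}(p_1),\dots,{=}(p_k)\models{=}(q).$$
All these formulas are simple, so the entailment is derivable by Corollary 3.4. Now $\mathsf{DepI}_k$ gives $\delta^*\vdash\delta$.

Conversely, $\bigotimes_t\lambda_t$ is a classical tautology, hence derivable by flatness and Corollary 3.4. For each $t$, the rules $\mathsf{DepI}_0$, $\mathsf{DepE}_k$ and those for $\wedge$ give $\delta,\lambda_t\vdash\lambda_t\wedge{=}(q)$. Applying Lemma 2.2 with $\Gamma=\{\delta\}$ to each disjunct in turn, we obtain $\delta\vdash\delta^*$. ∎

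**Theorem 3.6** (Strong Completeness)**.** *In $\mathbf{PD}$, $\Gamma\models\theta$ implies $\Gamma\vdash\theta$.*

*Proof.* By Lemmas 3.5 and 2.2, every formula $\phi$ is provably equivalent to a simple formula $\phi^*$, and $\phi\equiv\phi^*$ by soundness. So $\Gamma\models\theta$ gives $\{\gamma^*:\gamma\in\Gamma\}\models\theta^*$. This entailment is derivable by Corollary 3.4, and hence $\Gamma\vdash\theta$. ∎

### 3.2. PD$^\vee$

**Definition 3.7.** The system of $\mathbf{PD}^\vee$ consists of the basic rules, the usual rules $\vee\mathsf I$ and $\vee\mathsf E$, and
$$\phi\otimes(\psi\vee\chi)\vdash(\phi\otimes\psi)\vee(\phi\otimes\chi).\tag{Dstr}$$

In any system with $\vee\mathsf I$ and $\vee\mathsf E$, a $\theta$-maximal set $\Delta$ satisfies
$$\psi\vee\chi\in\Delta\iff\psi\in\Delta\ \text{ or }\ \chi\in\Delta, \tag{4}$$
since $\psi,\chi\notin\Delta$ implies $\Delta,\psi\vee\chi\vdash\theta$.

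**Theorem 3.8** (Soundness and Strong Completeness)**.** *In $\mathbf{PD}^\vee$, $\Gamma\vdash\theta$ iff $\Gamma\models\theta$.*

*Proof.* The rules for $\vee$ are clearly sound, and (Dstr) is sound by (2).

The equivalence (2) is also derivable. From right to left, use $\vee\mathsf E$, $\vee\mathsf I$ and Lemma 2.2. From left to right, use induction on $C$: for $\circ\in\{\wedge,\otimes\}$,
$$\eta\circ C[\psi\vee\chi]\ \vdash\ \eta\circ(C[\psi]\vee C[\chi])\ \vdash\ (\eta\circ C[\psi])\vee(\eta\circ C[\chi]).$$
The first step is the induction hypothesis with Lemma 2.2. The second is (Dstr), or the usual distributive law for $\wedge$. Contexts $C\circ\eta$ follow by commutativity.

Suppose $\Gamma\nvdash\theta$, and let $\Delta\supseteq\Gamma$ be $\theta$-maximal. We show that $\phi\in\Delta$ iff $X_\Delta\models\phi$, by induction on the number of occurrences of $\vee$ in $\phi$. If there are none, apply Lemma 2.4. Otherwise an outermost occurrence gives $\phi=C[\psi\vee\chi]$. By the derivability of (2) and by (4), $\phi\in\Delta$ iff $C[\psi]\in\Delta$ or $C[\chi]\in\Delta$. By the induction hypothesis and (2), this holds iff $X_\Delta\models\phi$. Hence $X_\Delta$ satisfies $\Gamma$ but not $\theta$. ∎

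### 3.3. InqL and PID

**Definition 3.9.** The Hilbert style system of $\mathbf{PID}$ has modus ponens as its only rule. Its axioms are:

1. all instances of the axioms of intuitionistic propositional logic;
2. all formulas $\big(\neg\phi\to\bigvee_{i=1}^k\neg\psi_i\big)\to\bigvee_{i=1}^k(\neg\phi\to\neg\psi_i)$ with $k\ge1$;
3. $\neg\neg p\to p$ for every variable $p$;
4. the equivalences (1), written with $\leftrightarrow$.

Omitting dependence atoms and axioms 4 gives inquisitive logic $\mathbf{InqL}$.

We use elementary intuitionistic reasoning freely, including the deduction theorem and replacement of equivalents. Since (2) does not extend to contexts containing $\to$, we replace the induction used above by a known lemma of Ciardelli and Roelofsen [7], whose argument goes back to Maksimova [10].

**Lemma 3.10.** *Every formula of $\mathbf{InqL}$ is provably equivalent to a disjunction of negations.*

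*Proof.* We have $p\dashv\vdash\neg\neg p$ and $\bot\dashv\vdash\neg\neg\bot$. The property is clearly preserved by $\vee$. It is preserved by $\wedge$, by distributivity and $\neg\psi\wedge\neg\chi\dashv\vdash\neg(\psi\vee\chi)$. Axiom 2 reduces the case of $\to$ to that of $\wedge$:
$$\bigvee_i\neg\psi_i\to\bigvee_j\neg\chi_j\ \dashv\vdash\ \bigwedge_i\Big(\neg\psi_i\to\bigvee_j\neg\chi_j\Big)\ \dashv\vdash\ \bigwedge_i\bigvee_j\neg(\neg\psi_i\wedge\chi_j).\qquad∎$$

**Theorem 3.11** (Soundness and Strong Completeness)**.** *In $\mathbf{InqL}$ and in $\mathbf{PID}$, $\Gamma\vdash\theta$ iff $\Gamma\models\theta$.*

*Proof.* The nonempty teams, ordered by $\supseteq$, form an intuitionistic Kripke model whose forcing relation is $\models$, and the empty team satisfies everything. So axioms 1 and modus ponens are sound. Axioms 4 are sound by (1). Downward closure gives
$$X\models\neg\psi\iff s\not\models\psi\text{ for all }s\in X, \tag{5}$$
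and axiom 3 follows. For axiom 2, let $X$ satisfy the antecedent. By (5), $X$ has a largest subteam satisfying $\neg\phi$. This subteam satisfies some $\neg\psi_i$, and so $X\models\neg\phi\to\neg\psi_i$ by downward closure.

By axioms 4, every formula of $\mathbf{PID}$ is provably, and hence semantically, equivalent to one of $\mathbf{InqL}$. So it suffices to prove completeness for $\mathbf{InqL}$. Suppose $\Gamma\nvdash\theta$, let $\Delta\supseteq\Gamma$ be $\theta$-maximal, and let $X$ be the team of all valuations satisfying $\Delta$. We show that $\phi\in\Delta$ iff $X\models\phi$, so that $X$ satisfies $\Gamma$ but not $\theta$. By Lemma 3.10, soundness and (4), we may assume that $\phi=\neg\psi$.

If $\neg\psi\in\Delta$, then $X\models\neg\psi$ by (5). Otherwise $\Delta,\psi\nvdash\bot$, so $\Delta\cup\{\psi\}$ has a $\bot$-maximal extension $\Sigma$. Membership in $\Sigma$ follows the classical truth tables. This is clear for $\bot$ and $\wedge$, and is (4) for $\vee$. For $\to$, if $\eta\in\Sigma$, then $\eta\to\chi\in\Sigma$ iff $\chi\in\Sigma$; and if $\eta\notin\Sigma$, then $\Sigma,\eta\vdash\bot\vdash\chi$, so $\eta\to\chi\in\Sigma$. Hence the valuation with $s(p)=1$ iff $p\in\Sigma$ satisfies $\Sigma$. Thus $s\in X$ and $s\models\psi$, so $X\not\models\neg\psi$. ∎

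Theorems 3.2, 3.6, 3.8 and 3.11 together prove Theorem 1.2.

## 4. Concluding remarks

Since derivations are finite, compactness of the three logics is now a consequence of completeness. In particular, Theorem 3.8 supplies the proof without compactness that was left for future work in [15, Section 4.2]. Our arguments apply to a set of variables of any cardinality. They never use $\mathsf{Ass}\otimes$, which is therefore derivable from the other rules; the Hilbert systems with implication presented in [2] also do without it. Unlike a normal form proof, a proof by maximal sets does not exhibit the derivation whose existence it asserts.

The expressive completeness theorem [15, Theorem 1.7] was not needed above. We claim no new proof of it, but the argument of Huuskonen given in [15] is short enough to recall. Consider teams on the variables $p_1,\dots,p_n$, where $n\ge1$, and let $\lambda_s$ be the conjunction of the literals true under $s$. A team $X$ belongs to a nonempty downward closed family $\mathcal K$ iff $Y\not\subseteq X$ for all $Y\notin\mathcal K$. Taking conjunctions, it is thus enough to express $Y\not\subseteq X$ for each nonempty $Y$.

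In $\mathbf{PD}$, take the tensor of all $\lambda_s$ with $s\notin Y$ and of $|Y|-1$ copies of ${=}(p_1)\wedge\dots\wedge{=}(p_n)$. Each copy holds exactly on the teams with at most one member, so this formula says that $|X\cap Y|<|Y|$. In the languages with $\vee$, take instead the disjunction over $s\in Y$ of the negations of $\lambda_s$, each written as $\lambda_s\to\bot$ or as a tensor of literals.
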